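\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular monopoles on closed $3$-manifolds]{Existence and non-existence of singular monopoles on closed Riemannian $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bogomolny equation with prescribed Dirac singularities on a closed oriented Riemannian $3$-manifold $M$, for a compact simple gauge group $G$. Our first main result is that every $G$-bundle compatible with the singularities carries irreducible monopoles of arbitrarily large mass, provided that each coefficient of the total charge in the basis of simple coroots is at least the first Betti number $b_1(M)$. The metric and the singular points are arbitrary. For general metrics, existence was previously known for $G=SU(2)$ and $b_1(M)=0$. Our second main result shows that the threshold is optimal: for $G=SO(3)$ and $1\le k<b$, we exhibit a manifold with $b_1=b$ and a compatible bundle of charge $k$ that carries no monopole at all.
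\end{abstract}

\maketitle

\section{Introduction}

We consider the existence problem for magnetic monopoles on a closed $3$-manifold. Smooth monopoles on such a manifold are flat, so one prescribes finitely many point singularities, each carrying a charge. Pauly \cite{Pa1} computed the expected dimension of the resulting moduli spaces, which leaves open whether they contain any point. We show that they do once the total charge reaches a threshold determined by the topology of the manifold, and that they can be empty below it.

\subsection{The equation}
Let $(M,g)$ be a closed connected oriented Riemannian $3$-manifold, and let $b=b_1(M)$. Let $G$ be a compact connected Lie group with simple Lie algebra $\g$, endowed with an invariant inner product. Fix distinct points $p_1,\dots,p_n\in M$, $n\ge1$, and set $M^*=M\setminus\{p_1,\dots,p_n\}$. A \emph{monopole} on a principal $G$-bundle $P\to M^*$ is a smooth pair $(A,\Phi)$, formed by a connection and a section of $\ad P$, such that
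\begin{equation}\label{bog}
*F_A=d_A\Phi .
\end{equation}
It is \emph{irreducible} if the only gauge transformations fixing it are the elements of the center of $G$.

\subsection{Dirac singularities}
Let $T\subset G$ be a maximal torus with Lie algebra $\ft$. We regard roots as real linear forms on $\ft$, fix a set $\Pi$ of simple roots, and write $\alpha^\vee\in\ft$ for the coroot of $\alpha$. Set
\[
\Lambda=\{\lambda\in\ft:\exp(2\pi\lambda)=1\},\qquad \Gamma=\bigoplus_{\alpha\in\Pi}\Z\alpha^\vee ,
\]
so that $\pi_1(G)=\Lambda/\Gamma$. To each $p_i$ we attach a nonzero dominant element $\lambda_i\in\Lambda$. As in \cite{Pa1} for $SU(2)$, we say that $(A,\Phi)$ has a \emph{Dirac singularity of weight $\lambda_i$} at $p_i$ if, as $r=\dist(\cdot,p_i)\to0$,
\begin{equation}\label{dirac}
|\nabla_A(r\Phi)|=O(1)\quad\text{and the adjoint orbit of $2r\Phi$ tends to that of $\lambda_i$.}
\end{equation}
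The model is the abelian monopole $\Phi=\lambda_i/2r$ on $\R^3\setminus\{0\}$, whose curvature has flux $-2\pi\lambda_i$ through a sphere around the origin.

A $T$-bundle is classified by a class in $H^2(\,\cdot\,;\Lambda)$, normalized so that its real image is $[F/2\pi]$. Since $M^*$ has the homotopy type of a $2$-complex, a $G$-bundle $P\to M^*$ is classified by a class $o(P)\in H^2(M^*;\Lambda/\Gamma)$. For a bundle induced from a $T$-bundle, $o$ is the reduction modulo $\Gamma$ of the class of the $T$-bundle. We call $P$ \emph{compatible} if it has the topological type of the model near every $p_i$, that is, if $o(P)$ takes the value $-\lambda_i$ mod $\Gamma$ on a small sphere around $p_i$. Compatible bundles exist exactly when
\begin{equation}\label{charge}
\lambda:=\sum_{i=1}^n\lambda_i=\sum_{\alpha\in\Pi}k_\alpha\alpha^\vee\qquad\text{with }k_\alpha\in\Z ,
\end{equation}
and we assume this throughout. We call $\lambda$ the \emph{total charge}. The inverse Cartan matrix of a simple Lie algebra has positive entries, so $k_\alpha\ge1$ for every $\alpha$.

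In rank one there is a single integer $k$. For $SU(2)$ we have $\lambda_i=k_i\alpha^\vee$ and $k=\sum k_i$, and the expected dimension of the moduli space is $4k$ \cite{Pa1}. For $SO(3)$ we have $\lambda_i=\frac12n_i\alpha^\vee$ with integers $n_i\geq 1$, $2k=\sum n_i$, and $o(P)=w_2(P)$.

\subsection{Aim}
We want to know for which total charges there are irreducible solutions of \eqref{bog} and \eqref{dirac}, whatever the metric, the singular points and the compatible bundle. The solutions that we construct are nearly abelian away from $\sum k_\alpha$ small cores. If $b>0$, the cores cannot be placed freely: the abelian field has a flux through every closed surface in $M$, and this flux must be quantized.

\section{Main results}

\subsection{Existence}

\begin{theorem}\label{T.main}
Let $P\to M^*$ be a compatible $G$-bundle, and assume that
\begin{equation}\label{threshold}
k_\alpha\ge b_1(M)\qquad\text{for every }\alpha\in\Pi .
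\end{equation}
Fix $\xi\in\ft$ with $\alpha(\xi)>0$ for all $\alpha\in\Pi$. Then for every sufficiently large $m>0$ there is an irreducible monopole $(A_m,\Phi_m)$ on $P$ with a Dirac singularity of weight $\lambda_i$ at each $p_i$. As $m\to\infty$, the adjoint orbit of $m^{-1}\Phi_m$ tends to that of $\xi$, locally uniformly away from a finite set.
\end{theorem}

We refer to $m$ as the mass. If $b_1(M)\le1$, then \eqref{threshold} always holds. For any given $M$ and $G$, it excludes only finitely many total charges, because $k_\alpha\ge c(G)|\lambda|$ for dominant $\lambda$.

\subsection{The flux condition}\label{S.flux}
Let $\eta_1,\dots,\eta_b$ be harmonic $1$-forms representing a basis of $H^1(M;\Z)$. Choose
\[
f=(f_1,\dots,f_b):M\to(\R/\Z)^b,\qquad df_l=\eta_l ,
\]
in such a way that $0$ is a regular value of each $f_l$ and the surface $S_l=f_l^{-1}(0)$ contains no $p_i$. We co-orient $S_l$ by $\eta_l$. These surfaces form a basis of $H_2(M;\Z)$. Let $u_l:M\setminus S_l\to(0,1)$ be the lift of $f_l$.

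A \emph{configuration} is a collection of distinct points $q_1,\dots,q_N\in M^*$, labeled by simple roots $\alpha_1,\dots,\alpha_N$, in which each $\alpha\in\Pi$ occurs $k_\alpha$ times. It is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{j=1}^Nf_l(q_j)\,\alpha_j^\vee=\sum_{i=1}^nu_l(p_i)\,\lambda_i+o(P)(S_l)\quad\text{in }\ft/\Gamma,\qquad l=1,\dots,b .
\end{equation}
It is \emph{nondegenerate} if, for each $\alpha\in\Pi$, no nonzero harmonic $1$-form vanishes at all the points labeled by $\alpha$. Theorem \ref{T.main} follows at once from the next two results.

\begin{propo}\label{P.config}
If \eqref{threshold} holds, then there exists an admissible nondegenerate configuration.
\end{propo}

\begin{theorem}\label{T.glue}
Let $P$ be a compatible bundle. If there exists an admissible nondegenerate configuration, then the conclusion of Theorem \ref{T.main} holds, the finite set being $\{p_i\}\cup\{q_j\}$.
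\end{theorem}

\subsection{Non-existence}

\begin{theorem}\label{T.empty}
Let $G=SO(3)$, and let $n_1,\dots,n_n$ be positive integers with $\sum n_i=2k$. If $k<b$, then on the connected sum of $b$ copies of $S^1\times S^2$ there are a metric, points $p_i$ and a compatible bundle that carries no monopole, reducible or not, with Dirac singularities of weights $\frac12n_i\alpha^\vee$ at the points $p_i$.
\end{theorem}

\begin{coro}
Let $k\ge1$ and $b\ge0$. The following are equivalent:
\begin{itemize}
\item[1)] on every closed connected oriented Riemannian $3$-manifold with $b_1=b$, for all singular points and weights of total charge $k$, every compatible $SO(3)$-bundle carries an irreducible monopole with these singularities;
\item[2)] $k\ge b$.
\end{itemize}
\end{coro}

\begin{remark}
The proof of Theorem \ref{T.empty} uses $w_2(P)\ne0$. We do not decide whether an $SU(2)$ moduli space with $k<b_1(M)$ can be empty, nor whether \eqref{threshold} is optimal in higher rank.
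\end{remark}

\noindent{\it Outline of the article.} Section \ref{S.chall} compares our results with earlier work, and Section \ref{S.not} collects background. Section \ref{S.ab} treats the abelian problem and proves Proposition \ref{P.config}. We build an approximate solution in Section \ref{S.app}, invert the linearized equation in Section \ref{S.lin}, and prove Theorem \ref{T.glue} in Section \ref{S.nonlin}. Theorem \ref{T.empty} is proved in Section \ref{S.empty}.

\section{Challenges}\label{S.chall}

Singular monopoles were related to circle-invariant instantons by Kronheimer \cite{Kr}, and they describe 't~Hooft operators in the work of Kapustin and Witten \cite{KW}. On closed manifolds they have mostly been studied for special metrics that allow a holomorphic description. This is the case for the round sphere \cite{Pa2}, for products $S^1\times\Sigma$ \cite{CH,Sm} and for quasi-regular Sasakian manifolds \cite{BH}.

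The closest result to ours is due to Esfahani \cite{Es}, who proved Theorem \ref{T.main} for $G=SU(2)$ and $b_1(M)=0$. His method is to glue Prasad--Sommerfield monopoles into an abelian one. This method goes back to Taubes \cite{JT,T1}, and we follow it too. It was used by Oliveira \cite{Ol} on asymptotically conical manifolds with $b_2=0$, and by Wang and Kimura \cite{WK} on asymptotically cylindrical manifolds with $b_1=b_2=0$.

Two difficulties appear when $b>0$. The first is that the abelian monopole need not exist. The obstruction \eqref{adm} is a form of Abel's theorem for points on a Riemannian manifold, see Hitchin \cite{Hi} and also \cite{DK}. Its non-compact versions appear in \cite{Ol,WK}, and \cite{WK} shows that the obstruction vanishes for suitable points when there are enough of them. We need a \emph{nondegenerate} solution of \eqref{adm}, for a right-hand side that we are not free to perturb. We obtain one at no extra cost in the charge, because harmonic $1$-forms vanish in codimension two.

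The second difficulty is that the linearized equation has an approximate cokernel, formed by the $\ft$-valued harmonic $1$-forms. We reach this space by moving the cores. Using the gluing parameters to remove such an obstruction is an idea from Taubes' construction of instantons on indefinite $4$-manifolds \cite{T2}, of which Theorem \ref{T.main} is a three-dimensional counterpart; see also Foscolo \cite{Fo}. We measure errors in norms of the type introduced by Taubes \cite{T3}, which do not depend on the group or on the weights. They give only weak information at the points $p_i$, so \eqref{dirac} requires a separate argument.

Theorem \ref{T.empty} concerns all solutions, of any mass, and its proof is independent of gluing. We show that each long handle on which the bundle is nontrivial absorbs almost one unit of charge.

\section{Notation and background}\label{S.not}

We write $\Delta=-d^*d$ on functions, and $r$ for the distance to the point under discussion. The notation $t=O_\infty(r^s)$ means that $|\nabla^lt|\le C_lr^{s-l}$ for all $l\geq 0$. In Sections \ref{S.app}--\ref{S.nonlin}, constants $c,C>0$ are independent of $m$ unless stated otherwise.

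\subsection{Green's functions and norms}
By Hadamard's parametrix construction, a local solution of $-\Delta h=2\pi\delta_x$ satisfies
\begin{equation}\label{green}
h=\frac1{2r}+\text{const}+O_\infty(r).
\end{equation}
The operator $K=(1-\Delta)^{-1}$ has a positive kernel comparable to $\dist(x,y)^{-1}$. For measurable sections of a Euclidean vector bundle we set
\[
\|z\|_*=\sup_{x\in M}\int_M\frac{|z(y)|}{\dist(x,y)}\,dy,\qquad \|v\|=\big\||v|^2\big\|_*^{1/2}.
\]
Both norms define Banach spaces. We have $\||v|\,|v'|\|_*\le\|v\|\,\|v'\|$ and $c\|z\|_{L^1}\le\|z\|_*\le C\|z\|_{L^2}$. Moreover $\||z|\|_{H^{-1}}^2=\int|z|\,K|z|\le C\|z\|_*^2$, so that
\begin{equation}\label{dual}
\int_M|z|\,|u|\le C\|z\|_*\|u\|_{H^1}\qquad\text{for }u\in H^1(M).
\end{equation}

\subsection{The linearized equation}
For any pair $(A,\Phi)$ let $E=E(A,\Phi)=*F_A-d_A\Phi$. If $v=(a,\varphi)$, then
\[
E(A+a,\Phi+\varphi)=E+Dv+Q(v),
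\]
where
\[
Dv=*d_Aa-d_A\varphi+[\Phi,a],\qquad Q(v)=\tfrac12*[a\wedge a]-[a,\varphi].
\]
The formal adjoint of $D$ acts on $\ad P$-valued $1$-forms by $D^*w=(*d_Aw-[\Phi,w],\,-d_A^*w)$. The usual Weitzenb\"ock formula for $1$-forms gives
\begin{equation}\label{weitz}
DD^*w=\nabla_A^*\nabla_Aw-[\Phi,[\Phi,w]]+\mathcal Rw,\qquad \mathcal Rw=\operatorname{Ric}(w)+*[E\wedge w].
\end{equation}
We write $e(w)=|\nabla_Aw|^2+|[\Phi,w]|^2$, so that $|D^*w|^2\le Ce(w)$.

\subsection{Regularity}\label{S.reg}
We use the following classical result, see \cite{HW} and \cite[Chapters VI and VII]{Gi}. Let $w\in H^1\cap L^\infty$ be a vector-valued weak solution of $\Delta w=H(x,w,\partial w)$ on a ball, where $|H|\le C_0|\partial w|^2+C_1$. If $C_0\|w\|_{L^\infty}$ is small enough, then $w$ is locally of class $C^{1,\gamma}$, with interior bounds depending only on $C_0$, $C_1$, a bound for $|w|$, and the metric. If $H$ is smooth, Schauder estimates then bound all higher derivatives.

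\section{The abelian monopole. Proof of Proposition \ref{P.config}}\label{S.ab}

Given a configuration, let $M^{**}=M^*\setminus\{q_j\}$. By \eqref{charge}, there is a unique $\ft$-valued function $\phi$ of zero mean such that
\[
-\Delta\phi=2\pi\Big(\sum_i\lambda_i\delta_{p_i}-\sum_j\alpha_j^\vee\delta_{q_j}\Big).
\]

\begin{lemma}\label{L.abel}
If the configuration is admissible, then $P|_{M^{**}}$ has a reduction to a $T$-bundle $P_T$ that carries a connection $A_T$ with curvature $*d\phi$.
\end{lemma}

\begin{proof}
Adding a small constant to $f_l$ changes both sides of \eqref{adm} by the same amount, so we may assume that no $q_j$ lies on any $S_l$. Apply Green's formula to $u_l$ and $\phi$ on $M$ cut along $S_l$. The function $u_l$ is harmonic, it equals $0$ and $1$ on the two sides of the cut, and its differential is the same on both sides. Hence
\[
\frac1{2\pi}\int_{S_l}*d\phi=\sum_ju_l(q_j)\alpha_j^\vee-\sum_iu_l(p_i)\lambda_i ,
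\]
which is $o(P)(S_l)$ modulo $\Gamma$ by \eqref{adm}. The periods of $*d\phi/2\pi$ on small spheres around $p_i$ and $q_j$ are $-\lambda_i$ and $\alpha_j^\vee$, and these also agree with $o(P)$ modulo $\Gamma$. The small spheres and the surfaces $S_l$ generate $H_2(M^{**};\Z)$.

Since $H^3(M^{**};\Gamma)=0$, the restriction of $o(P)$ lifts to a class $c_0\in H^2(M^{**};\Lambda)$. We have shown that all periods of $[*d\phi/2\pi]-c_0$ lie in $\Gamma$. This real class is therefore the image of some $c_1\in H^2(M^{**};\Gamma)$. The $T$-bundle with class $c_0+c_1$ induces $P|_{M^{**}}$ and has a connection with curvature $*d\phi$.
\end{proof}

The next lemma is a nondegenerate version of Jacobi inversion.

\begin{lemma}\label{L.jacobi}
Let $k\ge b$, let $y\in(\R/\Z)^b$, and let $Z\subset M$ be finite. There are distinct points $x_1,\dots,x_k\in M\setminus Z$ such that $\sum_jf(x_j)=y$ and no nonzero harmonic $1$-form vanishes at all of them.
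\end{lemma}

\begin{proof}
The case $b=0$ is trivial. Choosing $k-b$ of the points arbitrarily and modifying $y$ and $Z$, we may assume that $k=b\ge1$. Let $\mathbb S$ be the unit sphere in the space of harmonic $1$-forms, and let
\[
\mathcal B=\{(x_1,\dots,x_b,\eta)\in M^b\times\mathbb S:\ \eta(x_1)=\dots=\eta(x_b)=0\}.
\]

\step{Step 1. The set $\mathcal B$ is covered by countably many submanifolds of dimension $2b-1$.}
Fix a finite atlas of $M$. Suppose that $\eta\in\mathbb S$ vanishes at $x$, and write $\eta=du$ near $x$, with $u$ harmonic and $u(x)=0$. By unique continuation \cite{Ar}, $u$ vanishes at $x$ to some finite order $d\ge2$. In a chart, its leading Taylor polynomial $U$ is harmonic for the constant metric $g(x)$.

The derivatives of $U$ of order $d-1$ are linear forms. They span a space of dimension at least two, since otherwise $U$ would be a multiple of the $d$-th power of a real linear form, which is not harmonic. Thus two derivatives of order $d-2$ of components of $\eta$ vanish at $x$ and have independent differentials there.

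We apply this at each $x_j$. Every point of $\mathcal B$ then lies in the common zero set of $2b$ smooth functions of $(x_1,\dots,x_b,\eta)$, with independent differentials at that point. These functions are taken from a countable list. Since $\dim(M^b\times\mathbb S)=4b-1$, the claim follows.

\step{Step 2. A degree argument.}
Choose disjoint embedded loops $\gamma_1,\dots,\gamma_b$ in $M\setminus Z$ with $\int_{\gamma_j}\eta_l=\delta_{jl}$. Choose disjoint tubular neighborhoods $S^1\times B^2$ of these loops, also avoiding $Z$. Their product is an open set $(S^1)^b\times(B^2)^b\subset M^b$.

By Step 1, the part of $\mathcal B$ above this open set projects to a null set in the $2b$-dimensional factor $(B^2)^b$. Fix $s\in(B^2)^b$ outside this null set. The map $(x_1,\dots,x_b)\mapsto\sum f(x_j)$ from $(S^1)^b\times\{s\}$ to $(\R/\Z)^b$ has degree one, so it takes the value $y$. Any preimage of $y$ has the required properties.
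\end{proof}

\begin{proof}[Proof of Proposition \ref{P.config}]
The simple coroots form a basis of $\Gamma$. Hence \eqref{adm} splits into equations $\sum_{j:\,\alpha_j=\alpha}f(q_j)=y_\alpha$, one for each $\alpha\in\Pi$, with given $y_\alpha\in(\R/\Z)^b$. We solve them one after another by Lemma \ref{L.jacobi}, including in $Z$ the points $p_i$ and the points already chosen.
\end{proof}

\section{The approximate solution}\label{S.app}

Until the end of Section \ref{S.nonlin}, we fix an admissible nondegenerate configuration, take $m$ large, and set
\[
\delta=m^{-3/4}.
\]
By Lemma \ref{L.abel}, the pair $(A_T,m\xi+\phi)$ is a monopole on $M^{**}$. We now remove its singularities at the points $q_j$.

We work in normal coordinates at $q_j$, with Euclidean Hodge star $*_0$. By \eqref{green},
\[
\phi=c_j-\frac{\alpha_j^\vee}{2r}+O_\infty(r),\qquad *d\phi=*_0\,d\Big(-\frac{\alpha_j^\vee}{2r}\Big)+\omega,\qquad\omega=O_\infty(1).
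\]
The form $\omega$ is closed, and its radial primitive $\int_0^1t\,\iota_x\omega(tx)\,dt$ is $O_\infty(r)$. On a punctured ball, a $T$-connection is determined up to isomorphism by its curvature. We can therefore write
\[
(A_T,m\xi+\phi)=\mathcal D_j+t_j,\qquad t_j=O_\infty(r),
\]
where $\mathcal D_j$ is the Euclidean abelian monopole with Higgs field $m\xi+c_j-\alpha_j^\vee/2r$, and $t_j$ is $\ft$-valued and independent of $m$.

Decompose $m\xi+c_j=\frac12m_j\alpha_j^\vee+z_j$ with $\alpha_j(z_j)=0$. Then $m_j=\alpha_j(m\xi+c_j)$ is comparable to $m$, and $z_j$ is fixed by the three-dimensional subgroup $G_j\subset G$ associated with $\alpha_j$. Embed the Prasad--Sommerfield monopole \cite{PS,JT} of mass $m_j$ by the homomorphism $SU(2)\to G_j$, and add $z_j$ to its Higgs field. This gives a smooth monopole on $\R^3$. Away from the origin, in the usual abelian gauge, it has the form $\mathcal D_j+s_j$, with Higgs field
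\[
z_j+\tfrac12\big(m_j\coth(m_jr)-r^{-1}\big)\alpha_j^\vee .
\]
The $1$-form part of $s_j$ has no radial component, and its norm is a constant times $m_j/\sinh(m_jr)$. In particular $|\nabla^ls_j|\le C_lm^{l+1}e^{-cmr}$ for $mr\ge1$.

Let $\chi_0$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. We define
\[
(A,\Phi)=\mathcal D_j+(1-\chi_0(r/\delta))\,s_j+\chi_0(r/\delta)\,t_j\quad\text{on }B_\delta(q_j),
\]
and $(A,\Phi)=(A_T,m\xi+\phi)$ elsewhere. This is a smooth pair on a $G$-bundle over $M^*$. That bundle is isomorphic to $P$, because the restriction map $H^2(M^*;\Lambda/\Gamma)\to H^2(M^{**};\Lambda/\Gamma)$ is injective.

\begin{lemma}\label{L.error}
The error $E=E(A,\Phi)$ is supported in $\bigcup_j\bar B_\delta(q_j)$. In a fixed neighborhood of each $q_j$,
\begin{equation}\label{pointwise}
|F_A|+|d_A\Phi|\le C(r+m^{-1})^{-2},\qquad |E|\le C,\qquad|\nabla_AE|\le C/r .
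\end{equation}
In particular, $\|E\|_*\le C\delta^2$ and $\|E\|_{L^1}\le C\delta^3$.
\end{lemma}

\begin{proof}
On $B_{\delta/2}(q_j)$ the pair is the Euclidean monopole $\mathcal D_j+s_j$, which satisfies $|\nabla_A^lF_A|\le C_l(r+m^{-1})^{-2-l}$. There $E=(*-*_0)F_A$, and $*-*_0=O_\infty(r^2)$.

For $\delta/2\le r\le\delta$, every term involving $s_j$ is smaller than any power of $1/m$, together with its derivatives. The remaining terms are abelian. They are $(*-*_0)$ applied to the curvature of $\mathcal D_j$, and first derivatives of $\chi_0(r/\delta)t_j$. Both are $O_\infty(1)$.

For $r\ge\delta$ we have $E=0$ and $F_A=*d\phi$.
\end{proof}

Set $\rho(x)=\min\{m^{-1},\dist(x,\{p_i\})\}$. The same formulas, together with \eqref{green} at the points $p_i$, give
\begin{equation}\label{bddgeom}
\rho^{l+2}|\nabla_A^lF_A|+\rho^{l+1}|\nabla_A^l\Phi|\le C_l\quad\text{on }M^*,\qquad l\ge0 .
\end{equation}

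\section{The linear problem}\label{S.lin}

Let $\cH$ be the space of $\ft$-valued harmonic $1$-forms on $M$. We denote $L^2$ products by $(\cdot,\cdot)$, and the $L^2$ norm on $\cH$ by $|\cdot|$. Let $\chi$ equal $\chi_0(r/2\delta)$ near each $q_j$ and $1$ elsewhere. For $\eta\in\cH$, the form $\chi\eta$ is supported where $(A,\Phi)$ is abelian, so it is an $\ad P$-valued $1$-form. The form $DD^*(\chi\eta)$ is the Hodge Laplacian of $\chi\eta$, and hence
\begin{equation}\label{almost}
\|DD^*(\chi\eta)\|_{L^1}\le C\delta|\eta| .
\end{equation}
We first solve the linear equation modulo $\chi\cH$.

\begin{lemma}\label{L.lin}
For large $m$, to every $\ad P$-valued $1$-form $z$ with $\|z\|_*<\infty$ we can associate linearly a form $w=w(z)\in H^1_{\rm loc}(M^*)$ and an element $\theta=\theta(z)\in\cH$ such that $DD^*w=z-\chi\theta$ on $M^*$, and
\begin{align}
\|w\|_{L^\infty}+\|D^*w\|&\le C\|z\|_*,\label{lin1}\\
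|(\theta,\eta)-(z,\chi\eta)|&\le C\delta\|z\|_*|\eta|\qquad\text{for all }\eta\in\cH .\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be the completion of the space of smooth compactly supported forms on $M^*$ in the norm $\|w\|_W^2=\int e(w)+|w|^2$. By Kato's inequality, $\||w|\|_{H^1(M)}\le\|w\|_W$. Points have zero capacity, so $\chi\cH\subset W$, with $\|\chi\eta\|_W\le C|\eta|$. By \eqref{weitz} and Lemma \ref{L.error},
\begin{equation}\label{form}
\|D^*w\|_{L^2}^2=\int e(w)+\langle\mathcal Rw,w\rangle,\qquad|\mathcal R|\le C .
\end{equation}

\step{Step 1. If $w\in W$ is $L^2$-orthogonal to $\chi\cH$, then $\|w\|_W\le C\|D^*w\|_{L^2}$.}
By \eqref{form} it is enough to bound $\|w\|_{L^2}$. Suppose that, along a sequence $m\to\infty$, there are such forms $w_m$ with $\|w_m\|_{L^2}=1$ and $\|D^*w_m\|_{L^2}\to0$. Then $\|w_m\|_W\le C$.

On a compact subset of $M^{**}$, for large $m$, we have $A=A_T$. Since $\xi$ is regular, we also have $|[\Phi,w]|\ge cm|w^\perp|$ there, where $w^\perp$ is the component orthogonal to $\ft$. A subsequence therefore converges to a $\ft$-valued form $w$, weakly in $H^1_{\rm loc}(M^{**})$ and strongly in $L^2_{\rm loc}(M^{**})$. As $|w_m|$ is bounded in $L^6(M)$, we get $\|w\|_{L^2}=1$ and $w\perp\cH$.

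The $\ft$-component of $D^*w_m$ shows that $dw=d^*w=0$ on $M^{**}$. Also $w\in H^1(M^{**})=H^1(M)$. Thus $w\in\cH$, which is a contradiction.

\step{Step 2. Existence and the uniform bound.}
By \eqref{dual}, $z$ defines a functional on $W$ of norm at most $C\|z\|_*$. By Step 1 and the Lax--Milgram lemma, there are a unique $w\in W$ orthogonal to $\chi\cH$ and a unique $\theta\in\cH$ such that
\begin{equation}\label{weak}
(D^*w,D^*w')=(z-\chi\theta,w')\qquad\text{for all }w'\in W .
\end{equation}
They satisfy $\|w\|_W+|\theta|\le C\|z\|_*$. By \eqref{weitz},
\[
\nabla_A^*\nabla_Aw-[\Phi,[\Phi,w]]+w=z':=z-\chi\theta+w-\mathcal Rw,\qquad\|z'\|_*\le C\|z\|_* .
\]
Kato's inequality gives $(1-\Delta)|w|\le|z'|$ in the sense of distributions on $M^*$. This inequality extends across the points $p_i$, since $|w|\in H^1(M)$ and $z'\in L^1$. Therefore $|w|\le K|z'|\le C\|z\|_*$.

\step{Step 3. The remaining estimates.}
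Taking in \eqref{weak} the product of $w$ with a smooth function on $M$, we obtain
\[
\tfrac12(1-\Delta)|w|^2+e(w)+\tfrac12|w|^2=\langle z',w\rangle\quad\text{on }M .
\]
Applying $K$ gives $Ke(w)\le C\|z'\|_*\|w\|_{L^\infty}$ almost everywhere, and then everywhere by Fatou's lemma. This proves \eqref{lin1}.

Finally, \eqref{weak} with $w'=\chi\eta$ gives
\[
(\chi\theta,\chi\eta)=(z,\chi\eta)-(w,DD^*(\chi\eta)).
\]
The left-hand side is $(\theta,\eta)+O(\delta^3|\theta||\eta|)$, so \eqref{lin2} follows from \eqref{almost} and \eqref{lin1}.
\end{proof}

Next we show that the missing directions are produced by moving the cores.

\begin{lemma}\label{L.move}
There is a linear map $\zeta\mapsto V_\zeta$, from $\cH$ to smooth pairs supported in fixed small neighborhoods of the points $q_j$, such that
\[
\|V_\zeta\|\le Cm|\zeta|,\qquad\|DV_\zeta\|_*\le C|\zeta|,\qquad|\theta(DV_\zeta)-\zeta|\le C\delta|\zeta| ,
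\]
and $|\nabla_A^lV_\zeta|\le C_lm^{l+2}|\zeta|$ for all $l\geq 0$.
\end{lemma}

\begin{proof}
If $\eta\in\cH$ and the real form $\langle\alpha_j^\vee,\eta\rangle$ vanishes at $q_j$ for every $j$, then $\eta=0$ by nondegeneracy. By duality, we can choose vector fields $Y=Y_\zeta$, linear in $\zeta$ and independent of $m$, such that
\begin{equation}\label{Ydef}
2\pi\sum_j\big\langle\alpha_j^\vee,\eta(Y(q_j))\big\rangle=(\zeta,\eta)\qquad\text{for all }\eta\in\cH .
\end{equation}
We take them supported near the points $q_j$, with $\nabla Y(q_j)=0$. Set
\[
V_\zeta=(\iota_YF_A,\ \iota_Yd_A\Phi).
\]
The first and last estimates follow from \eqref{pointwise} and \eqref{bddgeom}.

Let $\mathcal L_Y=d_A\iota_Y+\iota_Yd_A$. Using $d_AF_A=0$ and $d_Ad_A\Phi=[F_A,\Phi]$, we find
\[
DV_\zeta=*\mathcal L_YF_A-\mathcal L_Yd_A\Phi=\mathcal L_YE-(\mathcal L_Y*)F_A .
\]
Since $|\mathcal L_Y*|\le C|\nabla Y|\le Cr|\zeta|$, we deduce from \eqref{pointwise} that $|DV_\zeta|\le C|\zeta|/r$. This gives the second estimate.

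For $\eta\in\cH$, the pair $D^*(\chi\eta)=(*(d\chi\wedge\eta),\langle d\chi,\eta\rangle)$ is supported in the annuli $\delta\le r\le2\delta$. Let $\nu$ be the radial unit vector field. On these annuli, in vector notation,
\[
D^*(\chi\eta)=\partial_r\chi\,(\nu\times\eta,\ \nu\cdot\eta),\qquad
V_\zeta=\frac{\alpha_j^\vee}{2r^2}(\nu\times Y,\ \nu\cdot Y)+O(|\zeta|).
\]
Now $(\nu\times Y)\cdot(\nu\times\eta)+(\nu\cdot Y)(\nu\cdot\eta)=\eta(Y)$. Hence, by \eqref{Ydef},
\begin{align*}
(DV_\zeta,\chi\eta)&=\sum_j\int\frac{\partial_r\chi}{2r^2}\langle\alpha_j^\vee,\eta(Y)\rangle+O(\delta^2|\zeta||\eta|)\\
&=(\zeta,\eta)+O(\delta|\zeta||\eta|).
\end{align*}
Together with \eqref{lin2}, this proves the third estimate.
\end{proof}

For large $m$, the map $\zeta\mapsto\theta(DV_\zeta)$ is thus invertible. Given $z$, let $\zeta=\zeta(z)$ solve $\theta(DV_\zeta)=\theta(z)$, and define
\begin{equation}\label{Rdef}
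Rz=D^*w(z-DV_\zeta)+V_\zeta .
\end{equation}
Then $DRz=z$. By Lemmas \ref{L.lin} and \ref{L.move},
\begin{equation}\label{Rest}
|\zeta(z)|\le C\big(\|z\|_{L^1}+\delta\|z\|_*\big),\qquad\|Rz\|\le C\|z\|_*+Cm|\zeta(z)|\le Cm\|z\|_* .
\end{equation}

\section{The nonlinear problem. Proof of Theorem \ref{T.glue}}\label{S.nonlin}

We start with the lemma that will give \eqref{dirac}. Near a point $p=p_i$, use \eqref{green} to fix a positive harmonic function $h=\frac1{2r}+O_\infty(r)$. The proof combines Kronheimer's lift \cite{Kr,Pa1} with the refined Kato inequality for Yang--Mills fields \cite{Ra}.

\begin{lemma}\label{L.sing}
There is $\e_*>0$, depending only on $G$ and $(M,g)$, with the following property. Let $(A',\Phi')$ be a monopole on a punctured neighborhood of $p$, and let $\Psi=\Phi'/h$. If $\limsup_{r\to0}r|\nabla_{A'}\Psi|<\e_*$, then $|\nabla_{A'}\Psi|$ is bounded near $p$.
\end{lemma}

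\begin{proof}
\step{Step 1. A differential inequality.}
The form $*dh$ has period $-2\pi$, so it equals $d\vartheta$ for a connection form $\vartheta$ on a circle bundle over the punctured neighborhood. On the total space, consider the metric and the connection
\[
\tilde g=hg+h^{-1}\vartheta^2,\qquad\tilde A=A'-\Psi\vartheta .
\]
For Euclidean $g$ and $h=1/2r$, the metric $\tilde g$ is flat. In general, on $\{s/2<r<2s\}$ the metric $s^{-1}\tilde g$ is $O(s^2)$-close in $C^2$ to this flat model, after a change of gauge for $\vartheta$. Hence the curvature of $\tilde g$ is $O(r)$.

By \eqref{bog}, the curvature of $\tilde A$ is $\tilde F=h*d_{A'}\Psi-d_{A'}\Psi\wedge\vartheta$. It is anti-self-dual for one of the two orientations, and $|\tilde F|_{\tilde g}=\sqrt2\,|\nabla_{A'}\Psi|_g$. Bochner's formula gives, near $p$,
\[
\tfrac12\Delta_{\tilde g}|\tilde F|^2\ge|\nabla\tilde F|^2-C\big(|\tilde F|^2+|\tilde F|^3\big).
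\]
In any orthonormal frame, anti-self-duality and the Bianchi identity give $\pm\nabla_0\tilde F_{0i}=\nabla_j\tilde F_{0k}-\nabla_k\tilde F_{0j}$ for cyclic $(i,j,k)$. Therefore $|\nabla_0\tilde F|^2\le\frac23|\nabla\tilde F|^2$. Taking $e_0$ along $\nabla|\tilde F|$, we obtain $|\nabla\tilde F|^2\ge\frac32|\nabla|\tilde F||^2$.

On circle-invariant functions, $\Delta_{\tilde g}=h^{-1}\Delta$. It follows that $u=|\nabla_{A'}\Psi|^{1/2}$ satisfies
\begin{equation}\label{subsol}
-\Delta u\le\frac Cr(1+u^2)\,u\qquad\text{on }\{u>0\}.
\end{equation}

\step{Step 2. Barriers.}
Choose $\e_*$ so that $C\e_*\le\frac1{40}$. From now on, constants may depend on the monopole. There is $r_1>0$ such that, for $r\le r_1$, we have $u\le Cr^{-1/2}$ and $-\Delta u\le u/(20r^2)$ wherever $u>0$. Also
\[
-\Delta r^{-s}=\big(s(1-s)+O(r^2)\big)r^{-s-2}.
\]
After decreasing $r_1$, the function $\beta=C_1r^{-1/8}+tr^{-3/4}$ therefore satisfies $-\Delta\beta>\beta/(20r^2)$ for all $C_1,t>0$. Thus $u/\beta$ has no positive interior maximum. It tends to $0$ at $p$, and it is at most $1$ on $\{r=r_1\}$ if $C_1$ is large. Letting $t\to0$, we get $u\le C_1r^{-1/8}$.

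Now \eqref{subsol} gives $-\Delta u\le Cr^{-11/8}$ on $\{u>0\}$. We compare $u$ with $C_2-C_3r^{5/8}+tr^{-3/4}$, choosing first $C_3$ and then $C_2$ large. Letting $t\to0$ gives $u\le C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.glue}]
\step{Step 1. A weak solution.}
By Lemma \ref{L.error} and \eqref{Rest},
\[
\|RE\|\le C(\delta^2+m\delta^3)\le C_0m^{-5/4},
\]
and
\[
\|RQ(v)-RQ(v')\|\le Cm\big(\|v\|+\|v'\|\big)\|v-v'\| .
\]
For large $m$, the map $v\mapsto-R(E+Q(v))$ is therefore a contraction of the ball $\|v\|\le2C_0m^{-5/4}$ into itself. Its fixed point $v=(a,\varphi)$ satisfies $E+Dv+Q(v)=0$. We set $(A_m,\Phi_m)=(A+a,\Phi+\varphi)$.

Since $\|Q(v)\|_*\le Cm^{-5/2}$, we see from \eqref{Rdef}, \eqref{Rest} and \eqref{lin1} that
\begin{equation}\label{small}
v=D^*w+V_\zeta,\qquad|\zeta|\le Cm^{-9/4},\qquad\|w\|_{L^\infty}\le Cm^{-3/2}.
\end{equation}

\step{Step 2. Smoothness and pointwise bounds.}
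The form $w$ solves
\[
DD^*w=-E-DV_\zeta-Q(D^*w+V_\zeta).
\]
Rescale a ball $B_{\rho(x)/2}(x)$ to unit size, and write this equation in radial gauge and in an orthonormal frame. The components of $w$ are left unscaled. By \eqref{weitz}, \eqref{bddgeom} and Lemma \ref{L.move}, we obtain a system as in Section \ref{S.reg}, with coefficients bounded in every $C^l$ uniformly in $x$ and $m$.

Since $\|w\|_{L^\infty}\to0$, the form $w$ is smooth, and $\rho^l|\nabla_A^lw|\le C_l$. Interpolating between $l=0$ and $l=12$ gives $\rho|\nabla_Aw|+\rho^2|\nabla_A^2w|\le C(m^{-3/2})^{5/6}$. With \eqref{small}, we conclude that
\begin{equation}\label{vbound}
\rho|v|+\rho^2|\nabla_Av|\le Cm^{-5/4}\qquad\text{on }M^* .
\end{equation}
Thus $(A_m,\Phi_m)$ is a smooth monopole, and $|v|\le Cm^{-1/4}$ at distance at least $1/m$ from the points $p_i$. In particular $m^{-1}\Phi_m\to\xi$ locally uniformly on $M^{**}$.

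\step{Step 3. The singularities.}
Near $p_i$ we have $\Phi=\lambda_ih+m\xi+\text{const}+O_\infty(r)$, so $|\nabla_A(\Phi/h)|\le Cm$. By \eqref{vbound}, the section $\Psi=\Phi_m/h$ satisfies
\[
\limsup_{r\to0}r|\nabla_{A_m}\Psi|\le Cm^{-5/4}.
\]
For large $m$, Lemma \ref{L.sing} shows that $\nabla_{A_m}\Psi$ is bounded. As $rh=\frac12+O_\infty(r^2)$, so is $\nabla_{A_m}(r\Phi_m)$.

The adjoint orbit of $\Psi$ is then a Lipschitz function of the point, and it has a limit at $p_i$. Since $\int|v|^2/r\le\|v\|^2<\infty$, we have $r|\varphi|\to0$ along some sequence of points tending to $p_i$. The limit is therefore the orbit of $\lambda_i$, and \eqref{dirac} holds.

\step{Step 4. Irreducibility.}
The curvature of the Prasad--Sommerfield connection at the origin spans $\mathfrak{su}(2)$, so its holonomy group is $SU(2)$. Fix finitely many loops in $\R^3$, based at a point of the unit sphere, whose holonomies for the solution of mass one generate a dense subgroup. Scale them by $1/m_j$ and place them around $q_j$. Join them to a fixed point $x_0\in M^{**}$ by a fixed path in $M^{**}$ that ends radially.

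Parallel transport for $A$ along this path preserves $P_T$, because $s_j$ has no radial component. Hence the $A$-holonomies of the resulting loops are fixed generators of a dense subgroup of $G_j$, conjugated by some element of $T$. Every simple root occurs among the $\alpha_j$. So all these holonomies together generate a dense subgroup of $G$, and they act irreducibly on $\g\otimes\mathbb C$.

Irreducibility is an open condition on a finite family of matrices, and $T$ is compact. Our loops have bounded length, and $|a|\le Cm^{-1/4}$ along them. Thus, for large $m$, the holonomy group of $A_m$ acts irreducibly on $\g\otimes\mathbb C$. By Schur's lemma, a gauge transformation fixing $A_m$ acts on $\g\otimes\mathbb C$ by a scalar. This scalar is $1$, since the action preserves the bracket. The gauge transformation is therefore central.
\end{proof}

\section{Long handles. Proof of Theorem \ref{T.empty}}\label{S.empty}

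In this section $G=SO(3)$. We identify $\g$ with $(\R^3,\times)$, so that $|\lambda_i|=n_i$. Given a monopole $(A,\Phi)$, write $\psi=|\Phi|$ and $\hat\Phi=\Phi/\psi$. The Bianchi identity gives $d_A^*d_A\Phi=0$, and we have the standard relations (see \cite{JT})
\begin{equation}\label{boch}
\tfrac12\Delta\psi^2=|\nabla_A\Phi|^2=|F_A|^2,\qquad-\Delta|F_A|\le C(1+|F_A|)|F_A| .
\end{equation}
Moreover $\mu:=\Delta\psi$ is a nonnegative measure on $M^*$, equal to $\psi|\nabla_A\hat\Phi|^2$ on $\{\psi>0\}$. By \eqref{dirac}, $\partial_r\psi=-n_i/2r^2+O(1/r)$ near $p_i$. Hence, on $M$,
\begin{equation}\label{total}
\Delta\psi=\mu-2\pi\sum_in_i\delta_{p_i},\qquad\mu(M^*)=4\pi k .
\end{equation}

We need two lemmas on the cylinder $S^2\times\R$, where $S^2$ is the unit sphere. Their constants are absolute. We write $\Sigma_t=S^2\times\{t\}$.

\begin{lemma}\label{L.harnack}
There are $\e_1,C>0$ such that, if a monopole on $B_2(x)\subset S^2\times\R$ satisfies $\kappa:=\psi(x)+\mu(B_2(x))\le\e_1$, then $\psi\le C\kappa$ on $B_1(x)$ and $|F_A|(x)\le C\kappa$.
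\end{lemma}

\begin{proof}
All balls are centered at $x$. Let $0<s<1$ and $\omega(s)=\sup_{B_s}\psi$. Let $H\ge\psi$ be the harmonic function on $B_{2s}$ with the boundary values of $\psi$. Then $H-\psi$ is the Green potential of $\mu$, so its mean over $B_{\tau s}$ is at most $C\kappa/(\tau s)$ for $0<\tau<1$. Harnack's inequality for $H$ gives
\begin{equation}\label{h1}
\omega(s)\le C\Big(\omega(\tau s)+\frac\kappa{\tau s}\Big).
\end{equation}

Suppose that $s\,\omega(s)\le1$. The first relation in \eqref{boch}, tested against a cutoff function, gives
\[
\int_{B_{s/2}}|F_A|^2\le Cs\,\omega(s)^2\le C/s .
\]
The potential in the second relation is thus bounded in $L^2$ after rescaling. Since $2>3/2$, Moser's estimate \cite[Theorem 4.1]{HL} applies and yields
\begin{equation}\label{h2}
|\nabla_A\Phi|=|F_A|\le C\omega(s)/s\qquad\text{on }B_{s/4}.
\end{equation}
In particular $\omega(\tau s)\le\kappa+C\tau\omega(s)$ for $\tau\le\frac14$. Fixing $\tau$ small in \eqref{h1}, we obtain $s\,\omega(s)\le C_1\kappa$.

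Take $\e_1=1/(2C_1)$. The function $s\,\omega(s)$ is continuous and tends to $0$ as $s\to 0$, so it never reaches $1$. Hence $s\,\omega(s)\le C_1\kappa$ for all $s<1$. With \eqref{h2}, this proves the lemma.
\end{proof}

Let $\bar\psi(t)$ be the mean of $\psi$ over $\Sigma_t$. It is a convex function, and $4\pi\bar\psi''$ is the image of $\mu$ under the projection to the $t$-axis.

\begin{lemma}\label{L.slope}
There is $\e_0>0$ with the following property. Consider a monopole on the nontrivial $SO(3)$-bundle over $S^2\times(t-2,t+2)$, and assume that $\mu$ has total mass at most $\e_0$. Then $\bar\psi$ is smooth near $t$, and
\[
|\bar\psi'(t)|\ge\frac12-\frac{\bar\psi''(t)}{2\e_0}.
\]
\end{lemma}

\begin{proof}
Suppose that $\psi\le\e_0$ at some point of $\Sigma_t$. This sphere has diameter less than $4$. If $\e_0$ is small, repeated use of Lemma \ref{L.harnack} gives $\psi+|F_A|\le C\e_0$ on all of $\Sigma_t$. The transition function between the radial gauges on the two hemispheres is then close to a constant, so the bundle is trivial. This is a contradiction, and hence $\psi>\e_0$ on $\Sigma_t$.

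The oriented plane bundle $\hat\Phi^\perp$ over $\Sigma_t$ has odd Euler number, because $w_2\neq0$. By the Gauss equation, its curvature differs from $\pm\langle F_A,\hat\Phi\rangle$ by a term of norm at most $\frac12|\nabla_A\hat\Phi|^2$. By \eqref{bog}, the integral of $\langle F_A,\hat\Phi\rangle$ over $\Sigma_t$ is $\pm4\pi\bar\psi'(t)$. Therefore
\[
2\pi\le4\pi|\bar\psi'(t)|+\frac1{2\e_0}\int_{\Sigma_t}\psi|\nabla_A\hat\Phi|^2=4\pi|\bar\psi'(t)|+\frac{2\pi}{\e_0}\bar\psi''(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.empty}]
\step{Step 1. The manifold and the bundle.}
Let $M_0$ be $S^3$ with $2b$ disjoint open balls removed. Give it a metric which, near each boundary component, is the product of the unit sphere and an interval. Fix the points $p_i$ in the interior of $M_0$. Join the boundary spheres in pairs by $b$ cylinders $S^2\times[0,L]$, respecting orientations. This defines a metric on the connected sum $M$ of $b$ copies of $S^1\times S^2$.

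The group $H_2(M^*;\Z)$ is generated by one cross-section of each cylinder and by the small spheres around the $p_i$. The only relation is that the small spheres sum to zero. As $\sum n_i$ is even, there is a compatible bundle $P$ that is nontrivial on every cross-section.

Suppose that $P$ carries a monopole satisfying \eqref{dirac}. We fix one of the cylinders. In what follows, constants are independent of $L$ and of the monopole.

\step{Step 2. We have $|\bar\psi(L)-\bar\psi(0)|\le C$.}
Let $\sigma$ be the difference of the normalized area measures of $\Sigma_L$ and $\Sigma_0$. Let $M_1$ be the union of $M_0$ with collars of length one in the cylinders. Its geometry does not depend on $L$. Solve $-\Delta u=\sigma$ on $M$, with $u$ of zero mean on $M_1$. Since $M_1$ is connected, the trace and Poincar\'e inequalities give
\[
\|du\|_{L^2(M)}^2=\int u\,d\sigma\le C\|du\|_{L^2(M_1)} .
\]
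Thus $\|u\|_{H^1(M_1)}\le C$. Near $\Sigma_0$ and $\Sigma_L$, the function $u$ differs from a harmonic function by a fixed piecewise linear function of $t$. Interior estimates then give $|u|\le C$ on $M_0$, and the maximum principle extends this bound to the cylinders. By \eqref{total},
\[
|\bar\psi(L)-\bar\psi(0)|=\Big|\int_M\langle du,d\psi\rangle\Big|=\Big|\int u\,d\mu-2\pi\sum_in_iu(p_i)\Big|\le C .
\]

\step{Step 3. The slope of $\bar\psi$.}
Let $\gamma=\frac12-\frac1{4b}\geq\frac14$. By \eqref{total}, the set of $t\in[2,L-2]$ with $\mu(S^2\times(t-2,t+2))>\e_0$ has measure at most $16\pi k/\e_0$. Among the other values of $t$, those with $\bar\psi''(t)>\e_0/(2b)$ have measure at most $2bk/\e_0$. By Lemma \ref{L.slope},
\[
|\bar\psi'|\ge\gamma\qquad\text{outside a subset of $[0,L]$ of measure at most }C .
\]
If $\bar\psi'>-\gamma$ almost everywhere, it follows that $\bar\psi(L)-\bar\psi(0)\ge\gamma L-C$. For large $L$ this contradicts Step 2. In the same way, we cannot have $\bar\psi'<\gamma$ almost everywhere. The nondecreasing function $\bar\psi'$ therefore increases by at least $2\gamma$, that is,
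\[
\mu\big(S^2\times(0,L)\big)\ge8\pi\gamma .
\]

\step{Step 4. Conclusion.}
Summing over the $b$ cylinders and using \eqref{total}, we get
\[
4\pi k\ge8\pi b\gamma=4\pi\big(b-\tfrac12\big).
\]
This contradicts $k\le b-1$. Hence $P$ carries no such monopole when $L$ is large.
\end{proof}

\end{document}
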